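\documentclass[10pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\A}{\mathscr A}
\newcommand{\hP}{\hat P}
\newcommand{\oB}{\overline B}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator*{\osc}{osc}
\newcommand{\step}[2]{\smallskip\noindent\textbf{Step #1} (#2).}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Nonlocal curvature flows of unbounded sets]{Nonlocal curvature flows of unbounded sets\\ with general velocity laws}
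\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cagnetti, Morini and Reggiani proved that the Minkowski and the fractional curvature flows are well posed for initial sets with compact boundary. Here the compactness assumption is removed, and the law $V=-\kappa$ is replaced by a general monotone law $V=F(x,t,\nu,\kappa)$, where $\kappa$ is the first variation of any translation invariant submodular perimeter. A level set flow exists for every uniformly continuous datum. It is unique for all such data and laws if and only if the perimeter satisfies a stationary maximum principle at infinity. This principle holds for the Minkowski, fractional and crystalline perimeters, but not for every perimeter. We also prove convergence of minimizing movements and stability under $\Gamma$-convergence.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Perimeters built from interactions at a positive distance appear in image processing \cite{BKLMP} and in the theory of nonlocal minimal surfaces \cite{CRS}. Their gradient flows present two difficulties. The curvature may fail to exist even on smooth sets, and the velocity at one point depends on distant parts of the evolving set. The second difficulty becomes serious when the interface is unbounded, and this is the main subject of the paper.

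\subsection{The Minkowski and the fractional flows}
The two model energies are
\[
\Per_r(E):=\frac1{2r}\int_{\R^N}\osc_{B_r(w)}\chi_E\,dw,
\qquad
\mathcal P_s(E):=c_s\int_E\int_{E^c}\frac{dx\,dy}{|x-y|^{N+s}},
\]
with $r>0$ and $s\in(0,1)$. Let $E$ be of class $C^2$ with outer normal $\nu$, and let $r^+(x)$ and $r^-(x)$ be the suprema of the radii of the exterior and interior balls tangent to $\partial E$ at $x$. The first variation of $\Per_r$, computed in \cite{CMP12}, is
\begin{equation}\label{Kr}
\mathcal K_r(x,E)=\frac1{2r}\Big(\chi_{\{r^+\ge r\}}\det(I+r\nabla\nu)-\chi_{\{r^->r\}}\det(I-r\nabla\nu)\Big).
\end{equation}
It jumps where $r^\pm=r$, and there we have chosen the upper semicontinuous value.

Cagnetti, Morini and Reggiani \cite{CMR} adapted to these energies the distributional method of \cite{CMP17,CMNP}. Their main result \cite[Theorem~3.23]{CMR} concerns the law $V=-\mathcal K_r$ and uniformly continuous data whose sublevel sets have \emph{compact boundary}. It states that there is a unique level set flow, that the scheme of \cite{ATW,LS,Ch} converges to it, and that at most countably many levels fatten. The same is proved for $\mathcal P_s$. Anastasi, Cagnetti and Morini \cite{ACM} extended the theorem to anisotropic Minkowski perimeters with a compatible mobility, and studied the limit $r\to0$. They construct superflows and subflows from arbitrary closed sets, but their comparison and uniqueness results still require compact boundaries.

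\subsection{General perimeters and velocity laws}
We consider the motion
\begin{equation}\label{law}
V=F(x,t,\nu,\kappa),
\end{equation}
where $\kappa$ is the formal first variation of a \emph{generalised perimeter} $P$, that is, a translation invariant, lower semicontinuous and submodular set function. This class was introduced in \cite{CMP15}, where $V=-\kappa$ is solved for compact boundaries, assuming that $\kappa$ exists and is suitably continuous on smooth sets. In that setting stability is studied in \cite{CDNP}, and De Gennaro \cite{DG} treats nonlinear laws with a forcing term that is constant in space. For purely crystalline perimeters and compact interfaces, Giga and Po\v{z}\'ar \cite{GP18,GP20} solve $V=g(\nu,-\kappa)$ and, when $g$ is Lipschitz in its second variable, $V=g(\nu,f(x,t)-\kappa)$. Unbounded interfaces are allowed by some theories designed for linear laws and particular energies; see \cite{CMNP} for anisotropic perimeters and \cite{Imb} for fractional ones.

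We make no regularity assumption on $P$. The function $F$ is continuous, nonincreasing in $\kappa$, and satisfies one structure condition in $(x,t)$; see Definition~\ref{def:law}. This allows nonconvex mobilities, arbitrary growth in $\kappa$ and Lipschitz forcing terms. It also allows $V=-m(x,\nu)\kappa$ with $\log m$ only bounded and uniformly continuous. The results are the following.

\begin{itemize}
\item For every $P$ and every uniformly continuous datum, \eqref{law} has a least and a greatest level set solution. For compact interfaces the problem is always well posed (Theorem~\ref{th:main}).
\item Uniqueness holds for all data and all laws \emph{if and only if} $P$ satisfies a maximum principle at infinity, (MP), which involves neither time nor $F$ (Theorems~\ref{th:main} and~\ref{th:iff}). In that case the solution is the limit of minimizing movements, does not fatten at generic levels, and depends continuously on $P$, $F$ and the datum.
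\item Condition (MP) holds whenever the interaction between distant sets tends to zero in the sense of \eqref{decay}, at any rate (Theorem~\ref{th:decay}). This covers the isotropic and anisotropic Minkowski perimeters, and the fractional and crystalline ones. It fails for some generalised perimeters (Remark~\ref{rm:ex}).
\item In the setting of \cite{CMR} our solution is the one constructed there. For $\Per_r$ it satisfies \eqref{law} in the viscosity sense with the explicit curvature \eqref{Kr} (Section~\ref{sec:mink}).
\end{itemize}

\subsection{Testing with rigid sets}
A \emph{probe} is a set whose curvature is bounded above by a given function in a variational sense. We ask that the set of translations for which a probe fits inside the evolving set satisfy a first order Hamilton--Jacobi inequality. Probes are never deformed, so no continuity of the curvature is needed. To compare two flows, we place between them a solution of a prescribed curvature problem, whose right-hand side is found by solving \eqref{law} for $\kappa$.

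Several ingredients come from earlier work. Tests that are stable under small translations, and test functions built from a resolvent problem, are used for singular local equations in \cite{GGP,GP18,GP20}. The lattice and translation arguments of Section~\ref{sec:probes} follow \cite{CMP15,CMR}. Using the time derivative to control the Hamiltonian is a classical device for first order equations \cite{Barles}. The convergence proof follows the pattern of \cite{BS}, and the name of (MP) is borrowed from minimal surface theory \cite{MR}.

\subsection{Final remarks}
Translation invariance of $P$ is used throughout. The law is continuous in time, so the measurable forcing terms of \cite{CMNP} are not covered. For unbounded interfaces the scheme is run on truncated data, and uniqueness is proved in the class of Definition~\ref{def:flow}. We do not discuss whether every unbounded distributional flow of \cite{ACM} belongs to this class.

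\section{Preliminaries}

We set $Q:=\R^N\times[0,\infty)$, with its relative topology, and write $W(t)$ for the section of $W\subset Q$ at time $t$. A closed set $W\subset Q$ is \emph{proper} if $W\cap\{t\le T\}$ is compact for all $T$. The distance from the empty set is $+\infty$. The Kuratowski upper limit $\limsup W_n$ is the set of limits of points $x_n\in W_n$ taken along subsequences.

A set is \emph{co-bounded} if its complement is bounded, and $\A$ is the class of measurable subsets of $\R^N$ that are bounded or co-bounded. Sets on which a perimeter is evaluated are considered up to null sets. We write
\[
\spt A:=\{x:\ |A\cap B_\rho(x)|>0\text{ for all }\rho>0\},
\]
so that $\spt A\cup\spt A^c=\R^N$. Since $\int_{B_\sigma}|(A+z)\cap A'|\,dz=\int_{A'}|A\cap B_\sigma(y)|\,dy$, we have
\begin{equation}\label{fubini}
\dist(\spt A,\spt A')<\sigma\quad\Longleftrightarrow\quad |(A+z)\cap A'|>0\ \text{ for some }|z|<\sigma .
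\end{equation}

\begin{definition}
A \emph{generalised perimeter} is a function $P$ from the measurable subsets of $\R^N$ to $[0,+\infty]$ such that:
\begin{itemize}
\item[(P1)] $P(\emptyset)=P(\R^N)=0$, and $P$ is finite on balls and on their complements;
\item[(P2)] $P$ is invariant under translations and under modifications by null sets;
\item[(P3)] $P$ is lower semicontinuous in $L^1_{loc}$;
\item[(P4)] $P(E\cup E')+P(E\cap E')\le P(E)+P(E')$ for all $E,E'$.
\end{itemize}
Its \emph{dual} is the generalised perimeter $\hP(E):=P(E^c)$.
\end{definition}

For measurable $v:\R^N\to[0,1]$ let $J(v):=\int_0^1P(\{v>s\})\,ds$. The functional $J$ is convex and lower semicontinuous in $L^1_{loc}$; see \cite{CGL,CMP15}. By (P2) it follows that
\begin{equation}\label{jensen}
J(v*\varrho)\le J(v)\qquad\text{for every mollifier }\varrho .
\end{equation}
We write $P_n\to P$ for $\Gamma$-convergence in the following sense. If $E\in\A$, the sets $E_n\Delta E$ are equibounded and $|E_n\Delta E|\to0$, then $P(E)\le\liminf P_n(E_n)$; and for each $E\in\A$ there is such a sequence with $P_n(E_n)\to P(E)$. The constant sequence $P_n=P$ converges to $P$, and $P_n\to P$ implies $\hP_n\to\hP$.

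\begin{definition}\label{def:law}
A function $F:Q\times\mathbb S^{N-1}\times\R\to\R$ is an \emph{admissible law} if:
\begin{itemize}
\item[(F1)] $F$ is nonincreasing in $\kappa$;
\item[(F2)] $F$ is bounded and uniformly continuous on $\{|\kappa|\le K\}$ for every $K$;
\item[(F3)] there is $L>0$ with the following property. For every $\e>0$ there is $\delta\in(0,\e)$, and then for every $K$ there is $\tau\in(0,\e)$, such that
\[
|F(x,t,\nu,\kappa)-F(y,s,\nu,\kappa)|\le L\big(\delta+\tau|F(x,t,\nu,\kappa)|\big)
\]
whenever $|x-y|\le\delta$, $|t-s|\le\tau$ and $|\kappa|\le K$.
\end{itemize}
\end{definition}

\begin{remark}
Given (F2), condition (F3) holds in each of the following cases.

(a) $F$ is Lipschitz in $x$, uniformly in the other variables. Take $\tau$ so small that the time modulus of $F$ on $\{|\kappa|\le K\}$ is below $\delta$.

(b) $|F(x,t,\cdot)-F(y,s,\cdot)|\le C(|x-y|+|t-s|)(1+|F(x,t,\cdot)|)$ for $|x-y|+|t-s|\le1$. Take $\tau=\delta$. If $\log m(x,t,\nu)$ and $f(x,t)$ are bounded and Lipschitz, this covers $m|f-\kappa|^{\alpha-1}(f-\kappa)$ for $\alpha\ge1$, and $m\,g(-\kappa)+f$ for every continuous nondecreasing $g$.

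(c) $F=m(x,\nu)F_0(x,\nu,\kappa)$, where $F_0$ is as in (b) and $\log m$ is bounded with an arbitrary modulus of continuity $\omega$. Take $\tau=\delta+\omega(\delta)$.
\end{remark}

The Hamiltonian of $F$ is $H(x,t,p,\kappa):=|p|F(x,t,p/|p|,\kappa)$, with $H:=0$ for $p=0$. It is bounded and uniformly continuous when $p$ and $\kappa$ are bounded. If a set moves by \eqref{law}, its complement moves with perimeter $\hP$ and with the admissible law
\[
\hat F(x,t,\nu,\kappa):=-F(x,t,-\nu,-\kappa).
\]
Each statement below therefore has a dual version, which we use freely.

\section{The flow of a generalised perimeter}

Throughout, $P$ and $P_n$ are generalised perimeters and $F$ is an admissible law.

\subsection{The prescribed curvature problem}\label{sec:probes}

\begin{definition}
A \emph{$P$-probe} is a pair $(A,g)$ with $A\in\A$, $P(A)<\infty$ and $g\in C^0(\R^N)$, such that
\begin{equation}\label{probe}
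P(A)\le P(A\setminus D)+\int_Dg\qquad\text{for every bounded measurable }D\subset A.
\end{equation}
If $g$ is only Borel and locally bounded, we speak of a \emph{rough probe}. A probe is called bounded or co-bounded when $A$ is, and its support is $\spt A$.
\end{definition}

A probe remains a probe if $g$ is increased, or if $A$ and $g$ are translated together. We denote by $g^*$ the upper semicontinuous envelope of $g$.

\begin{lemma}\label{lm:touch}
Let $(A,g)$ be a rough $P$-probe and $(A',g')$ a $\hP$-probe, one of them bounded. If their supports meet, then $g^*+g'\ge0$ at some point of $\spt A\cap\spt A'$.
\end{lemma}

\begin{proof}
By \eqref{fubini} there are $z_j\to0$ such that $D_j:=A\cap(A'+z_j)$ has positive measure. With $E_j:=(A'+z_j)^c$, the two probe inequalities read
\[
P(A)\le P(A\cap E_j)+\int_{D_j}g,\qquad P(E_j)\le P(A\cup E_j)+\int_{D_j}g'(\cdot-z_j).
\]
Adding them and using (P4), we find $x_j\in\spt A\cap(\spt A'+z_j)$ with $g(x_j)+g'(x_j-z_j)\ge0$. Any cluster point of $(x_j)$ has the required property.
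\end{proof}

\begin{lemma}\label{lm:min}
Let $G$ be Borel and locally bounded, and set $\mathcal F(A):=P(A)-\int_AG$.
\begin{itemize}
\item[(i)] Among subsets of $B_R$, $\mathcal F$ has a smallest minimiser and a largest one, denoted $M_R(G)$. For every minimiser $A$, the pair $(A,G)$ is a rough probe. If $(A,g)$ is a rough probe with $A\subset B_R$ and $g\le G$ a.e.\ in $A\setminus M_R(G)$, then $A\subset M_R(G)$.
\item[(ii)] For every $\rho>0$ there are a constant $k(\rho)>0$, a $P$-probe $(S_\rho,k(\rho))$ and a $\hP$-probe $(\hat S_\rho,k(\rho))$ whose supports contain $0$ and lie in $\oB_\rho$. If $P_n\to P$, one can use the same $k(\rho)$ for $P$ and all $P_n$.
\item[(iii)] If $G\le-k(1)-1$ outside $\oB_R$, then $\mathcal F$ has a smallest and a largest minimiser among all bounded sets, and their supports lie in $\oB_R$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $m$ be the infimum. The function $\mathcal F-m$ is nonnegative and submodular, hence subadditive under unions and intersections. If $\mathcal F(A_i)\le m+2^{-i}$, then (P3) gives $\mathcal F(\bigcup_{i\ge j}A_i)\le m+2^{1-j}$, so $\bigcap_j\bigcup_{i\ge j}A_i$ is a minimiser. In the same way minimisers are closed under countable unions and intersections, which gives the extremal ones. Minimality implies \eqref{probe}. For the last claim, with $M=M_R(G)$,
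\begin{equation}\label{union}
P(A\cup M)-P(M)\le P(A)-P(A\cap M)\le\int_{A\setminus M}G,
\end{equation}
so $A\cup M$ is a minimiser.

(ii) Suppose $E\subset B_{\rho/2}$ and $P(E)<k|E|$. Then $M_{\rho/2}(k)$ has positive measure, and a translate of it can be taken as $S_\rho$. For a single perimeter choose $E=B_{\rho/2}$. If $P_n\to P$, take a recovery sequence $E_n$ for $B_{\rho/4}$ and a mollifier $\varrho$ supported in $B_{\rho/8}$. By \eqref{jensen}, some set $\{\chi_{E_n}*\varrho>s\}$ with $s\in(\frac14,\frac34)$ has perimeter at most $2P_n(E_n)$. For large $n$ it lies between $B_{\rho/8}$ and $B_{\rho/2}$, which gives a uniform $k$. The same applies to the duals.

(iii) Let $A$ be a minimiser in $B_{R'}$, and suppose $x\in\spt A$ with $|x|>R$. Translate $\hat S_1$ so that its support contains $x$ and lies in $\{y:\,y\cdot x\ge|x|^2\}$. There $G^*+k(1)<0$, which contradicts Lemma~\ref{lm:touch}. Hence the minimisers in $B_{R'}$ do not depend on $R'>R$.
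\end{proof}

We write $\hat M_R$ for the operator $M_R$ of $\hP$. If $G\le-k(1)-1$ outside a ball, let $M(G)$ be the largest minimiser in (iii). If $G\ge k(1)+1$ outside a ball, let $M(G)$ be the complement of the smallest bounded minimiser of $\hP(A)+\int_AG$. In both cases
\begin{equation}\label{twosides}
(M(G),G)\text{ is a rough $P$-probe and }(M(G)^c,-G)\text{ is a rough $\hP$-probe.}
\end{equation}
Moreover $G\le G'$ implies $M(G)\subset M(G')$, because $M(G)\setminus M(G')$ is bounded and \eqref{union} applies.

Lemma~\ref{lm:touch} suggests how to bound the curvature of an arbitrary closed set.

\begin{definition}
Let $X\subset\R^N$ be closed and $f$ continuous. We write $\kappa_P(X)\le f$ if, for every bounded $\hP$-probe $(A',g')$ whose support meets $X$, we have $f+g'\ge0$ at some point of $X\cap\spt A'$.
\end{definition}

Thus $\kappa_P(\spt A)\le g$ for every $P$-probe $(A,g)$. Testing with $\hat S_\rho+x$ gives
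\begin{equation}\label{local}
\kappa_P(X)\le f,\quad x\in X\qquad\Longrightarrow\qquad\max_{\oB_\rho(x)}f\ge-k(\rho).
\end{equation}

\begin{lemma}\label{lm:hull}
Let $f$ be Lipschitz, and let $O$ be the union of the supports of all bounded $\hP$-probes of the form $(A',-f-\eta)$ with $\eta>0$. Then $X:=O^c$ is closed and $\kappa_P(X)\le f$.
\end{lemma}

\begin{proof}
The sets $A_{\eta,R}:=\hat M_R(-f-\eta)$ increase as $\eta$ decreases and $R$ increases, and their supports lie in $O$. If $(A',-f-\eta)$ is a bounded $\hP$-probe, then so is $(A'+z,-f-\eta/2)$ for all small $z$. By Lemma~\ref{lm:min}(i) and \eqref{fubini}, for large $R$ the set $A_{\eta/2,R}$ contains almost all of a neighbourhood of $\spt A'$. Hence $O$ is open, and each compact subset of $O$ lies, up to a null set, in some $A_{\eta,R}$.

Now let $(A',g')$ be a bounded $\hP$-probe with $f+g'<0$ on $X\cap\spt A'$. For small $\eta$ the compact set $\spt A'\cap\{f+g'\ge-\eta\}$ lies in $O$. It therefore lies in some $A_{\eta',R}$ with $\eta'\le\eta$ and $A'\subset B_R$. Lemma~\ref{lm:min}(i) gives $A'\subset A_{\eta',R}$, so $\spt A'$ does not meet $X$.
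\end{proof}

\begin{definition}
We say that $P$ satisfies the \emph{maximum principle at infinity} if
\begin{equation}\tag{MP}
\kappa_P(X)\le f,\quad\kappa_{\hP}(Y)\le-f-\eta,\quad\dist(X,Y)>0
\quad\Longrightarrow\quad \eta\le\Lip(f)\dist(X,Y),
\end{equation}
for all nonempty closed sets $X,Y$, all bounded Lipschitz functions $f$ and all $\eta>0$.
\end{definition}

For smooth compact boundaries, (MP) expresses the fact that the curvatures of $X\subset Y^c$ are ordered at a pair of nearest points. Its content is that this persists for unbounded sets.

We end this subsection by approximating probes.

\begin{lemma}\label{lm:approx}
Let $P_n\to P$ and let $(A,g)$ be a $P$-probe. If $A$ is co-bounded, assume that $g\to+\infty$ at infinity. Then there are $\eta_n\to0$ and $P_n$-probes $(A_n,g+\eta_n)$ such that the sets $A_n\Delta A$ are equibounded and $\spt A_n\to\spt A$ in the Kuratowski sense.
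\end{lemma}

\begin{proof}
Fix $\eta\in(0,1)$. Set $G:=g+\eta$ on $\spt A$ and $G:=\min\{g,-k(\eta)-k(1)-1\}$ elsewhere, and let $A_n:=M(G)$ for the perimeter $P_n$. Then $(A_n,g+\eta)$ is a $P_n$-probe, and $A_n\Delta A$ lies in a ball independent of $n$ and $\eta$. Lemma~\ref{lm:touch}, applied with translates of $\hat S_\eta$, gives $\spt A_n\subset\spt A+\oB_\eta$. By a diagonal argument it is enough to show that $|A\setminus A_n|\to0$.

Let $E_n$ be a recovery sequence for $A$. By \eqref{twosides} and (P4),
\[
P_n(E_n\cap A_n)+\int_{E_n\setminus A_n}G\le P_n(E_n).
\]
Let $v\le\chi_A$ be the weak-$*$ limit of a subsequence of $v_n:=\chi_{E_n\cap A_n}$. For each mollifier $\varrho$ we have $v_n*\varrho\to v*\varrho$ uniformly, so almost all superlevel sets converge in measure. Fatou's lemma and \eqref{jensen} give $\liminf P_n(E_n\cap A_n)\ge J(v*\varrho)$. Letting $\varrho$ concentrate, we obtain
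\[
J(v)+\int(\chi_A-v)(g+\eta)\le P(A).
\]
On the other hand, \eqref{probe} with $D=A\setminus\{v>s\}$, integrated in $s$, gives $P(A)\le J(v)+\int(\chi_A-v)g$. Hence $v=\chi_A$.
\end{proof}

\subsection{Weak formulation of the flow}
For a closed set $W\subset Q$ and $A\in\A$ we set
\[
W_A:=\{(z,t)\in Q:\ (z+\spt A)\cap W(t)\neq\emptyset\}.
\]
This set is closed if $A$ is bounded or $W$ is proper. Below, $\nabla$ is the spatial gradient.

\begin{definition}\label{def:flow}
An open set $U=Q\setminus W$ is a \emph{subflow} of \eqref{law} if the following holds for every bounded $P$-probe $(A,g)$ and every $\psi\in C^2(\R^{N+1})$. Whenever $\psi|_{W_A}$ has a local minimum at $(z,t)$ with $t>0$, there is $a\in\spt A$ such that
\begin{equation}\label{test}
z+a\in W(t)\qquad\text{and}\qquad\partial_t\psi(z,t)+H\big(z+a,t,\nabla\psi(z,t),g(a)\big)\le0 .
\end{equation}
The subflow is \emph{confined} if $W$ is proper and the same holds for co-bounded probes. A closed set $E$ is a (confined) \emph{superflow} if $Q\setminus E$ is a (confined) subflow for $\hP$ and $\hat F$.
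\end{definition}

As in \cite{CMR}, subflows correspond to $V\ge F$ and superflows to $V\le F$. The definition makes sense for any $F$ satisfying (F1) and (F2).

\begin{definition}
A function $u\in C^0(Q)$ is a \emph{level set solution} with datum $u^0=u(\cdot,0)$ if $\{u\le\lambda\}$ is a superflow and $\{u<\lambda\}$ is a subflow for every $\lambda\in\R$. Suppose that $u^0$ has a limit $u^0(\infty)\in[-\infty,+\infty]$ as $|x|\to\infty$. Then $u$ is \emph{confined} if these superflows are confined for $\lambda<u^0(\infty)$ and these subflows are confined for $\lambda>u^0(\infty)$.
\end{definition}

\begin{remark}[Strong solutions]
Let $U=\{\varphi<0\}$, where $\varphi\in C^1(Q)$ and $\nabla\varphi\ne0$ on $\{\varphi=0\}$. Assume that $U(t)\in\A$ has finite perimeter and minimises $P-\int\xi_t$ under modifications near $\partial U(t)$, for some continuous $\xi_t$. Assume also that $V=F(x,t,\nu,\xi_t)$ on $\partial U(t)$. Then $U$ is a subflow and, dually, $\{\varphi\le0\}$ is a superflow.

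Indeed, let $\psi|_{W_A}$ have a local minimum at $(z,t)$, with $D\psi(z,t)\neq0$, the other case being trivial. Then $\varphi(\cdot,t)\le0$ on $z+\spt A$, and at each contact point $z+a$ the space-time gradient $D\varphi$ is a positive multiple of $D\psi(z,t)$. The proof of Lemma~\ref{lm:touch} uses only modifications near the contact set, so it gives a contact point with $g(a)\ge\xi_t(z+a)$. Now \eqref{test} follows from (F1).
\end{remark}

\begin{lemma}\label{lm:speed}
Let $Q\setminus W$ be a subflow, $\rho>0$ and $\Lambda_\rho:=1+\sup\{|F|:|\kappa|\le k(\rho)+1\}$. Then
\[
\dist(x,W(s))\le2\rho+\Lambda_\rho(t-s)\qquad\text{whenever }0\le s\le t\text{ and }x\in W(t).
\]
\end{lemma}

\begin{proof}
The function $\psi(z,t'):=(\rho^2+|z-x|^2)^{1/2}+\Lambda_\rho(t'-s)$ attains its minimum on $W_{S_\rho}\cap\{t'\ge s\}$, a closed set containing $(x,t)$. Since $|\nabla\psi|\le1$, \eqref{test} forces the minimum point to be of the form $(z,s)$. Then $|z-x|\le\rho+\Lambda_\rho(t-s)$ and $\dist(z,W(s))\le\rho$.
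\end{proof}

\begin{lemma}\label{lm:closure}
If the sets $Q\setminus W_n$ are subflows and $W=\limsup W_n$, then $Q\setminus W$ is a subflow. It is confined if all $Q\setminus W_n$ are confined and all $W_n$ lie in one proper set.
\end{lemma}

\begin{proof}
Let $\psi|_{W_A}$ have a local minimum at $(z,t)$, $t>0$. Adding a quartic term, we may assume that it is strict. Since either $A$ is bounded or the $W_n$ lie in one proper set, $W_A=\limsup(W_n)_A$. So, along a subsequence, $\psi$ has local minima on $(W_n)_A$ at points $(z_n,t_n)\to(z,t)$. The corresponding points $a_n$ in \eqref{test} are bounded, and we pass to the limit.
\end{proof}

\subsection{Minimizing movements}
One step of the scheme will map $E$ to $M(G)$. Here $G(x)$ is, approximately, the curvature for which \eqref{law} carries $\partial E$ to $x$ in one time step.

\begin{definition}
A \emph{scheme consistent with $F$} consists of time steps $h_n\to0^+$ and real functions $G_n(x,t,E)$, defined for closed sets $E\neq\emptyset,\R^N$. They are Borel and locally bounded in $x$, and nondecreasing in $E$. Moreover, for every $C\ge1$ there is $n_0$ such that, for $n\ge n_0$, $(x,t)\in Q$ and $|p|,|q|,|\kappa|\le C$:
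\begin{itemize}
\item[(G1)] if $q+H(x,t,p,\kappa)\ge\frac1C$ and $E\supset\{x+y:\,p\cdot y+C|y|^2<qh_n\}$, then $G_n(x,t,E)\ge\kappa$;
\item[(G2)] if $q+H(x,t,p,\kappa)\le-\frac1C$ and $E\subset\{x+y:\,p\cdot y-C|y|^2\le qh_n\}$, then $G_n(x,t,E)\le\kappa$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lm:schemes}
Every admissible law has a consistent scheme. For $F=-\kappa$ one may take the Almgren--Taylor--Wang scheme $G_n=-d_E/h_n$, where $d_E:=\dist(\cdot,E)-\dist(\cdot,E^c)$.
\end{lemma}

\begin{proof}
Write $h=h_n$, and let $n$ be large. For $F=-\kappa$, the assumptions of (G1) imply that $E$ contains all points $x+y$ with $|y|\le|\kappa|h$ and $p\cdot y\le\kappa|p|h$. These points fill $\oB_{\kappa h}(x)$ if $\kappa\ge0$, and there is at least one of them if $\kappa<0$. So $d_E(x)\le-\kappa h$. The same argument for $E^c$ gives (G2).

For general $F$ put $\rho:=h^{2/3}$, and choose $K_n\to\infty$ such that $h|F|\le\rho/2$ for $|\kappa|\le K_n$. Define
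\[
G_n(x,t,E):=\max\Big\{\kappa\in[-K_n,K_n]:\ B_\rho\big(x-(\rho+hF(x,t,\nu,\kappa))\nu\big)\subset E\text{ for some }\nu\in\mathbb S^{N-1}\Big\},
\]
with value $-K_n$ if the set is empty. This function is bounded, upper semicontinuous in $x$, and monotone in $E$. As $x+y$ ranges over the ball above, $|y|^2=o(h)$ and
\[
\sup\,p\cdot y=(\rho+hF)(|p|-p\cdot\nu)-h|p|F .
\]
Choosing $\nu$ with $|p|\nu=p$ gives (G1). Under the assumptions of (G2), suppose that $G_n(x,t,E)>\kappa$, and let $\nu$ realise the maximum. By (F1),
\[
0\le\tfrac\rho2\,(|p|-p\cdot\nu)\le h\big(q+H(x,t,|p|\nu,\kappa)+o(1)\big).
\]
The right-hand side is $O(h)=o(\rho)$, so $|p|\nu-p=o(1)$. Hence $q+H(x,t,p,\kappa)\ge o(1)$, uniformly in the parameters. This is a contradiction for large $n$.
\end{proof}

Fix a consistent scheme and perimeters $P_n\to P$, and let $n$ be large. If $E\subset\oB_R$ and $|x|\ge R+\Lambda_1h_n$, then (G2) with $p=x/|x|$ and $q=-\Lambda_1$ gives $G_n(x,t,E)\le-k(1)-1$. Dually, $G_n(x,t,E)\ge k(1)+1$ for such $x$ if $E^c\subset\oB_R$.

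Given a closed set $E_n^0$, bounded or co-bounded, we may therefore define, using the perimeter $P_n$,
\begin{equation}\label{scheme}
M_n^{j+1}:=M\big(G_n(\cdot,jh_n,E_n^j)\big),\qquad E_n^{j+1}:=\spt M_n^{j+1},\qquad W_n^{j+1}:=\spt(M_n^{j+1})^c .
\end{equation}
If $E_n^j$ is $\emptyset$ or $\R^N$, we set $M_n^{j+1}:=E_n^j$. We let $W_n^0$ be the closure of $(E_n^0)^c$. The sets $E_n^j$ depend monotonically on $E_n^0$, and $E_n^j\cup W_n^j=\R^N$. By Lemma~\ref{lm:min}(iii),
\begin{equation}\label{confine}
E_n^0\subset\oB_R\ \Longrightarrow\ E_n^j\subset\oB_{R+\Lambda_1jh_n},\qquad
W_n^0\subset\oB_R\ \Longrightarrow\ W_n^j\subset\oB_{R+\Lambda_1jh_n}.
\end{equation}

\subsection{Convergence of the scheme}
Set $E_n:=\bigcup_jE_n^j\times\{jh_n\}$ and $W_n:=\bigcup_jW_n^j\times\{jh_n\}$.

\begin{theorem}\label{th:limit}
Let $E:=\limsup E_n$ and $W:=\limsup W_n$. Then $E$ is a superflow with $E(0)=\limsup E_n^0$, and $Q\setminus W$ is a subflow with $W(0)=\limsup W_n^0$. The former is confined if the sets $E_n^0$ are equibounded, and the latter if the sets $W_n^0$ are.
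\end{theorem}

\begin{proof}
We treat $W$; for $E$ one uses (G2) in place of (G1). Let $(A,g)$ be a $P$-probe, which may be co-bounded if the $W_n^0$ are equibounded. In that case the $W_n$ lie in one proper set by \eqref{confine}. We may then increase $g$ far away, without affecting \eqref{test} at a given point, so that $g\to+\infty$. Let $(A_n,g+\eta_n)$ be given by Lemma~\ref{lm:approx}.

Let $\psi|_{W_A}$ have a local minimum at $(z_0,t_0)$, which we may assume to be strict. We prove \eqref{test} when
\begin{equation}\label{either}
t_0>0\qquad\text{or}\qquad(z_0+\spt A)\cap\limsup W_n^0=\emptyset .
\end{equation}
Put $p:=\nabla\psi(z_0,t_0)$ and $q:=\partial_t\psi(z_0,t_0)$. We may assume that $p\ne0$ or $q>0$, since otherwise \eqref{test} is trivial. We have $W_A=\limsup(W_n)_{A_n}$. So, along a subsequence, $\psi$ attains its minimum over the part of $(W_n)_{A_n}$ in a fixed neighbourhood of $(z_0,t_0)$ at points $(z_n,t_n)\to(z_0,t_0)$. By \eqref{either}, $t_n=(j+1)h_n$ with $j=j_n\ge0$ for large $n$.

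Let $p_n:=\nabla\psi(z_n,t_n)$, fix a small $\e>0$ and a large $C$, and set
\[
Y_n:=\{y:\ p_n\cdot y+C|y|^2<(q-\e)h_n\}.
\]
For large $n$ this is a nonempty ball on which $|y|\le|p|/C+o(1)$. By Taylor's formula, $\psi(z_n+y+y',jh_n)<\psi(z_n,t_n)$ for $y\in Y_n$ and $|y'|\le h_n^2$. The minimality of $(z_n,t_n)$ then gives
\begin{equation}\label{inball}
x+Y_n\subset E_n^j\qquad\text{whenever }\dist(x,z_n+\spt A_n)\le h_n^2 .
\end{equation}
In particular $E_n^j\neq\emptyset$. Also $E_n^j\ne\R^N$, because $z_n+\spt A_n$ meets $W_n^{j+1}$. By \eqref{twosides} and Lemma~\ref{lm:touch} there are $a_n\in\spt A_n$ and $x_n$ such that
\[
z_n+a_n\in W_n^{j+1},\qquad|x_n-z_n-a_n|\le h_n^2,\qquad G_n(x_n,jh_n,E_n^j)\le g(a_n)+\eta_n+h_n .
\]
Up to a subsequence, $a_n\to a\in\spt A$ and $z_0+a\in W(t_0)$. Suppose that $q+H(z_0+a,t_0,p,g(a))>0$. For $\e$ small and $C$ large, \eqref{inball} and (G1) then give $G_n(x_n,jh_n,E_n^j)\ge g(a)+\e$ for large $n$, a contradiction. This proves \eqref{test}.

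Finally, suppose that $x\in W(0)\setminus\limsup W_n^0$. Take $A=S_\rho$ with $\rho$ small and $\psi=|z-x|^2+t$. Then \eqref{either} holds at the minimum point $(x,0)$, and \eqref{test} reads $1\le0$. Hence $W(0)=\limsup W_n^0$.
\end{proof}

\subsection{Comparison principle}
The next proposition shows that, at a point of near contact, a superflow and a subflow can be tested with the same value of the curvature. Assumption \eqref{first} will be obtained afterwards by a regularisation.

\begin{proposition}\label{pr:key}
Let $F_1,F_2$ satisfy {\rm(F1)} and {\rm(F2)}, with Hamiltonians $H_1,H_2$. Let $E$ be a superflow for $F_1$ and $Q\setminus W$ a subflow for $F_2$. Assume that one of them is confined, or that $P$ satisfies {\rm(MP)}. Assume also that, for some $k>0$ and all $\psi\in C^2$,
\begin{equation}\label{first}
\begin{aligned}
\partial_t\psi-H_1(x,t,-\nabla\psi,-k)&\le0&&\text{at local minima of $\psi|_E$ with $t>0$},\\
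\partial_t\psi+H_2(x,t,\nabla\psi,k)&\le0&&\text{at local minima of $\psi|_W$ with $t>0$}.
\end{aligned}
\end{equation}
Let $Z$ be the closure of $\{(y-x,t,s):\,x\in E(t),\ y\in W(s)\}$. Let $\Phi\in C^2$ attain its minimum over $Z$ at $(\zeta_0,t_0,s_0)$, with $t_0,s_0>0$, and let $(p,q_1,q_2)$ be its gradient there. Then
\[
\inf_{x\in\R^N,\ |\kappa|\le k}\ \max\big\{q_1-H_1(x,t_0,p,\kappa),\ q_2+H_2(x+\zeta_0,s_0,p,\kappa)\big\}\le0 .
\]
\end{proposition}

\begin{proof}
Translating $W$ and $F_2$, we may take $\zeta_0=0$. Call $f_1(x,\kappa)$ and $f_2(x,\kappa)$ the two expressions in braces. They are nondecreasing and nonincreasing in $\kappa$, respectively. Suppose by contradiction that
\begin{equation}\label{absurd}
\max\{f_1,f_2\}\ge4\eta>0\qquad\text{on }\R^N\times[-k,k].
\end{equation}

\step{1}{Two gap functions}
By the minimality of $\Phi$ there is $C\ge1+|p|^2+q_1^2+q_2^2$ such that, on all of $Z$,
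\begin{equation}\label{quad}
p\cdot\zeta+q_1(t-t_0)+q_2(s-s_0)+C\big(|\zeta|^2+(t-t_0)^2+(s-s_0)^2\big)\ge0 .
\end{equation}
Consider the following functions, all of which are at least $-1$:
\begin{align*}
\psi_1(z,t)&:=-p\cdot z+q_1(t-t_0)+4C\big(|z|^2+(t-t_0)^2\big),\\
\psi_2(z,s)&:=p\cdot z+q_2(s-s_0)+4C\big(|z|^2+(s-s_0)^2\big),\qquad
\beta(\zeta):=p\cdot\zeta+4C|\zeta|^2 .
\end{align*}
Define
\begin{align*}
d_1(x)&:=\min\{\psi_1(z,t):\,x+z\in E(t)\},&\tilde d_1(y)&:=\min_x\,\big(d_1(x)+\beta(y-x)\big),\\
d_2(y)&:=\min\{\psi_2(z,s):\,y+z\in W(s)\},&\tilde d_2(x)&:=\min_y\,\big(d_2(y)+\beta(y-x)\big).
\end{align*}
These functions are bounded below. Their truncations from above are Lipschitz, being infima of equi-Lipschitz functions. Let $(z_1,t)$ realise $d_1(x)$ and let $(z_2,s)$ realise $d_2(y)$. Applying \eqref{quad} to $\zeta=y-x+z_2-z_1$, we get
\begin{equation}\label{gap}
d_1(x)+d_2(y)+\beta(y-x)\ge|y-x|^2+|z_1|^2+|z_2|^2+(t-t_0)^2+(s-s_0)^2 .
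\end{equation}
In particular $d_1+\tilde d_2\ge0$ and $\tilde d_1+d_2\ge0$. Since $(0,t_0,s_0)\in Z$, for every $\gamma>0$ there is a point where $d_1\le\gamma$ and $d_2\le\gamma$. As $\tilde d_i\le d_i$, the set
\[
\Gamma_\e:=\{d_1+\tilde d_2\le\e\}\cup\{\tilde d_1+d_2\le\e\}
\]
is nonempty for every $\e>0$.

\step{2}{Solving for the curvature}
Each point of $\Gamma_\e$ belongs to a pair $(x,y)$ for which the right-hand side of \eqref{gap} is at most $\e$. Apply \eqref{first} to $\psi_1(\cdot-x,\cdot)$ and $\psi_2(\cdot-y,\cdot)$. By the uniform continuity of $H_1$ and $H_2$, there is $\e_0>0$ such that
\[
f_1(\cdot,-k)\le\eta\quad\text{and}\quad f_2(\cdot,k)\le\eta\qquad\text{on }\Gamma_{\e_0}.
\]
If $p=0$, then $f_1$ and $f_2$ are constant and this contradicts \eqref{absurd}. So $p\neq0$.

For each $x$ the function $\kappa\mapsto f_1-f_2+\eta\kappa/k$ increases with slope at least $\eta/k$. By (F2), its zero $\kappa_0(x)$ is bounded and uniformly continuous. On $\Gamma_{\e_0}$, \eqref{absurd} shows that this function is negative at $-k$ and positive at $k$. So there $|\kappa_0|\le k$, and at $\kappa=\kappa_0$ we have $|f_1-f_2|\le\eta$ and hence $f_1,f_2\ge3\eta$. Approximating $\kappa_0$ uniformly, we find a bounded Lipschitz function $g_0$ and $\theta\in(0,1)$ such that
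\begin{equation}\label{g0}
f_1(x,g_0(x)-2\theta)\ge2\eta,\qquad f_2(x,g_0(x)+2\theta)\ge2\eta\qquad\text{for }x\in\Gamma_{\e_0}.
\end{equation}

\step{3}{A point that no probe reaches}
Consider the bounded Lipschitz functions
\[
w_1:=(d_1\wedge2)-(\tilde d_2\wedge1),\qquad w_2:=(d_2\wedge2)-(\tilde d_1\wedge1).
\]
Since $\beta\ge-1$, we have $\tilde d_2(x)\wedge1\le(d_2(y)\wedge2)+\beta(y-x)$, and similarly for $\tilde d_1$. Therefore
\begin{equation}\label{wsum}
w_1(x)+w_2(y)\ge-2\beta(y-x)\qquad\text{for all }x,y.
\end{equation}
Fix $\e<\min\{\e_0,1,t_0^2,s_0^2\}$, small in terms of the objects chosen so far. For a large $\mu>0$ set
\[
g_1:=-g_0+\mu w_1,\qquad g_2:=g_0+\mu w_2 .
\]
We apply \eqref{local} with $\rho$ such that $\rho\Lip(w_i)\le\e/4$. If $\mu$ is large enough, it gives, for each $w\in\{\pm w_1,\pm w_2\}$,
\begin{equation}\label{pin}
\kappa_P(X)\le\|g_0\|_\infty+1+\mu w\quad\Longrightarrow\quad w\ge-\e/2\ \text{ on }X,
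\end{equation}
and the same for $\hP$. Finally let $\gamma:=\min\{\e/4,\theta/(2\mu)\}$, and choose $x_*$ with $d_1(x_*),d_2(x_*)\le\gamma$.

We claim that \emph{$x_*$ lies in the support of no $P$-probe $(A,g_2+\theta)$ allowed as a test for $W$, and of no $\hP$-probe $(A,g_1+\theta)$ allowed as a test for $E$.}

Suppose that $x_*\in\spt A$ for a probe of the first kind. Let $(z,s)$ minimise $\psi_2$ on $W_A$, so that $\psi_2(z,s)\le d_2(x_*)\le\gamma$. Let $y$ be any point of $\spt A$ with $y+z\in W(s)$. Then $(z,s)$ realises $d_2(y)$, and $d_2(y)\le\gamma$. By \eqref{pin} we have $w_2(y)\ge-\e/2$, and so
\[
-\gamma\le\tilde d_1(y)\le\gamma+\e/2 .
\]
Hence $y\in\Gamma_\e$, and \eqref{gap} gives $|z|^2+(s-s_0)^2\le\e$. In particular $s>0$. Moreover $w_2(y)\le2\gamma$, so $g_2(y)+\theta\le g_0(y)+2\theta$. By \eqref{test} and (F1), one such $y$ satisfies
\[
\partial_s\psi_2(z,s)+H_2\big(y+z,s,\nabla\psi_2(z,s),g_0(y)+2\theta\big)\le0 .
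\]
If $\e$ is small, independently of $\mu$, this gives $f_2(y,g_0(y)+2\theta)\le\eta$, which contradicts \eqref{g0}. For a probe of the second kind, the same argument with $\psi_1$ gives a point $x\in\Gamma_\e$ with $f_1(x,g_0(x)-2\theta)\le\eta$. The claim is proved.

\step{4}{Conclusion when one flow is confined}
By symmetry let $E$ be confined. Then $d_1\ge2$, and hence $w_1\ge1$, outside a ball. For large $\mu$ the bounded set $A:=M(-g_1)$ is therefore defined. By \eqref{wsum} with $x=y$ we have $-g_1\le g_2$. So by \eqref{twosides}, $(A,g_2+\theta)$ is a bounded $P$-probe and $(A^c,g_1+\theta)$ is a co-bounded $\hP$-probe. Both are allowed, and one of their supports contains $x_*$. This contradicts Step~3.

\step{5}{Conclusion under {\rm(MP)}}
Lemma~\ref{lm:hull} and Step~3 give closed sets $X$ and $Y$, both containing $x_*$, such that
\[
\kappa_P(X)\le f:=-g_1-\theta,\qquad\kappa_{\hP}(Y)\le-g_2-\theta .
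\]
By \eqref{pin}, $w_1\le\e/2$ on $X$ and $w_2\le\e/2$ on $Y$. By \eqref{wsum}, $\beta\ge-\e/2$ on the closure of $Y-X$. Put $\sigma_1:=2\e/|p|^2$. Since $\e$ is small, we may assume that $8C\sigma_1\le1$ and $\Lip(g_0)\sigma_1|p|\le\theta$. Then $\beta(-\sigma p)\le0$ for $\sigma\in[0,\sigma_1]$, and $\beta(-\sigma_1p)\le-\e$. Hence the continuous function
\[
\sigma\longmapsto\dist(X,Y+\sigma p)
\]
vanishes at $0$ and is positive at $\sigma_1$. It thus takes arbitrarily small positive values on $[0,\sigma_1]$. For these $\sigma$, \eqref{wsum} gives $g_1(x)+g_2(x-\sigma p)\ge-\theta$ for all $x$, and so
\[
\kappa_{\hP}(Y+\sigma p)\le-g_2(\cdot-\sigma p)-\theta\le-f-\theta .
\]
This contradicts (MP).
\end{proof}

\begin{theorem}\label{th:comp}
Let $E$ be a superflow and $Q\setminus W$ a subflow of \eqref{law}, with $\dist(E(0),W(0))\ge\Delta>0$. Assume that one of them is confined, or that $P$ satisfies {\rm(MP)}. Then for every $T$ there is $\Delta_T>0$, depending only on $\Delta$, $T$, $P$ and $F$, such that
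\[
\dist(E(t),W(t))\ge\Delta_T\qquad\text{for all }t\in[0,T].
\]
\end{theorem}

\begin{proof}
Let $L$ be as in (F3) and $\Lambda:=6L+2$. By iteration it is enough to consider $T=1/(4\Lambda)$. By Lemma~\ref{lm:speed} there is $\e\le\min\{\Delta/2,1/(2L)\}$ such that $\dist(E(t),W(s))\ge\Delta/2$ for $t,s\le\e$. Take $\delta$ from (F3), set $\rho:=\delta/4$ and $k:=k(\rho)$, and take $\tau$ from (F3) with $K=k$.

\step{1}{Regularisation}
Set $E':=E_{\hat S_\rho}\supset E$, $W':=W_{S_\rho}\supset W$, and
\[
F_1(x,\cdot):=\max_{|c|\le\rho}F(x+c,\cdot),\qquad F_2(x,\cdot):=\min_{|c|\le\rho}F(x+c,\cdot).
\]
Then $E'$ and $W'$ satisfy \eqref{first}, by Definition~\ref{def:flow} applied to $\hat S_\rho$ and $S_\rho$.

Let $(A,g)$ be a probe allowed for $W$, and let $\psi$ have a local minimum on $W'_A$ at $(z,t)$, $t>0$. There is $c\in\spt S_\rho$ with $(z+c,t)\in W_A$, and $\psi(\cdot-c,\cdot)$ has a local minimum on $W_A$ at this point. So there is $a\in\spt A$ with $z+c+a\in W(t)$ and $\partial_t\psi+H(z+c+a,t,\nabla\psi,g(a))\le0$. This implies \eqref{test} for $W'$ and $F_2$. Thus $Q\setminus W'$ is a subflow for $F_2$, confined if $Q\setminus W$ is. The dual statement holds for $E'$ and $F_1$.

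\step{2}{Doubling in space and time}
Let $Z$ be the set of Proposition~\ref{pr:key} for $E'$ and $W'$, and let
\[
\Phi(\zeta,t,s):=\frac{4|\zeta|^2}{\delta^2}+\frac{(t-s)^2}{\tau^2}+\Lambda(t+s).
\]
We claim that $\Phi\ge1$ on $Z$. Taking $t=s\le T$, this gives the theorem with $\Delta_T=\delta/3$.

Otherwise $\Phi$, which is coercive on $Z$, has a minimum point with $|\zeta_0|<\delta/2$ and $|t_0-s_0|<\tau$. If $t_0$ or $s_0$ were zero, both would be less than $\e$, and then $|\zeta_0|\ge\Delta/2-2\rho\ge\delta/2$. So $t_0,s_0>0$. The gradient of $\Phi$ there is $(p,\Lambda+b,\Lambda-b)$, with $\delta|p|\le4$ and $\tau|b|\le2$. Proposition~\ref{pr:key} gives $|\kappa|\le k$ and points $x,y$ with $|x-y|\le|\zeta_0|+2\rho\le\delta$ such that
\[
H':=H(x,t_0,p,\kappa)\ge b+\Lambda-1,\qquad H'':=H(y,s_0,p,\kappa)\le b-\Lambda+1 .
\]
In particular $|H'|\le|b|+H'-H''$. By (F3),
\[
H'-H''\le L\big(\delta|p|+\tau|H'|\big)\le6L+\tfrac12(H'-H'').
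\]
Hence $12L+2=2\Lambda-2\le H'-H''\le12L$, a contradiction.
\end{proof}

\subsection{Well-posedness of the level set flow}
Fix a consistent scheme and $P_n\to P$. Let $u_n^0$ be continuous functions, each with a limit at infinity. For $\lambda\ne u_n^0(\infty)$ let $E_{\lambda,n}^j$ be the evolution \eqref{scheme} of $\{u_n^0\le\lambda\}$, and set
\begin{equation}\label{wn}
v_n(x,t):=\inf\big\{\lambda\neq u_n^0(\infty):\ x\in E_{\lambda,n}^{[t/h_n]}\big\}.
\end{equation}
Any uniformly continuous $u^0$ is a locally uniform limit of such data, for instance of
\begin{equation}\label{trunc}
\underline u_n^0:=u^0\wedge(n-|x|)\qquad\text{and}\qquad\overline u_n^0:=u^0\vee(|x|-n).
\end{equation}

\begin{theorem}\label{th:main}
Let $P$ be a generalised perimeter, $F$ an admissible law, and $u^0$ uniformly continuous on $\R^N$. Then \eqref{law} has a least and a greatest level set solution with datum $u^0$. Consider moreover either of the following settings:
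\begin{itemize}
\item[(A)] $P$ satisfies {\rm(MP)}, and $u_n^0$ are uniformly continuous functions converging locally uniformly to $u^0$;
\item[(B)] $P$ is arbitrary, $u^0$ has a limit at infinity, $u_n^0=u^0$, and only confined solutions are considered.
\end{itemize}
Then the following holds.

{\rm(i) (Existence and uniqueness)} There is exactly one level set solution $u$ with datum $u^0$.

{\rm(ii) (Minimizing movements)} Suppose that each $u_n^0$ has a limit at infinity. For every consistent scheme and every sequence $P_n\to P$, the functions \eqref{wn} converge to $u$ locally uniformly in $Q$.

{\rm(iii) (Stability)} Let $P_n\to P$, and let $F_n$ be admissible laws converging to $F$ uniformly on each set $\{|\kappa|\le K\}$. Any level set solutions $u_n$ for $P_n$, $F_n$ and $u_n^0$ converge to $u$ locally uniformly in $Q$.

{\rm(iv) (Level sets)} For all but countably many $\lambda$,
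\begin{equation}\label{nofat}
\overline{\{u<\lambda\}}=\{u\le\lambda\}\qquad\text{and}\qquad\overline{\{u>\lambda\}}=\{u\ge\lambda\},
\end{equation}
and the discrete evolutions at level $\lambda$ in {\rm(ii)} converge to $\{u\le\lambda\}$ in the Kuratowski sense in $Q$. In setting {\rm(A)}, for every $\lambda$, the set $\{u\le\lambda\}$ is the largest superflow starting from $\{u^0\le\lambda\}$, and $\{u<\lambda\}$ is the smallest subflow starting from $\{u^0<\lambda\}$.
\end{theorem}

\begin{proof}
\step{1}{Uniqueness}
Let $u,u'$ be level set solutions with uniformly continuous data $u(\cdot,0)\le u'(\cdot,0)$. For $\lambda<\mu$ the sets $\{u'\le\lambda\}$ and $\{u\ge\mu\}$ are initially at positive distance. By Theorem~\ref{th:comp} they are disjoint, provided that (MP) holds or that one of $\{u'\le\lambda\}$, $\{u<\mu\}$ is confined. If this is so for all $\lambda<\mu$, then $u\le u'$. This proves uniqueness in (A). It also proves it in (B), since $\lambda<u^0(\infty)$ or $\mu>u^0(\infty)$. The last assertion of (iv) follows in the same way.

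\step{2}{Existence and convergence}
Let $u_n^0$ be as in (ii); such data exist by \eqref{trunc}, and a consistent scheme exists by Lemma~\ref{lm:schemes}. We use only levels different from all $u_n^0(\infty)$. Let $E_\lambda$ and $W_\lambda$ be the upper limits of Theorem~\ref{th:limit} at level $\lambda$. Then $E_\lambda(0)\subset\{u^0\le\lambda\}$ and $W_\lambda(0)\subset\{u^0\ge\lambda\}$. In setting (B), $E_\lambda$ is confined for $\lambda<u^0(\infty)$ and $Q\setminus W_\lambda$ is confined for $\lambda>u^0(\infty)$. In both settings Theorem~\ref{th:comp} gives $E_\lambda\cap W_\mu=\emptyset$ for $\lambda<\mu$.

Let $\underline v\le\overline v$ be the lower and upper limits of $v_n(y,s)$ as $n\to\infty$ and $(y,s)\to(x,t)$. The scheme is monotone, so $\{\underline v<\lambda\}\subset E_\lambda$ and $\{\overline v>\lambda\}\subset W_\lambda$. Hence $\underline v=\overline v=:u$, and
\[
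\{u<\lambda\}\subset E_\lambda\subset\{u\le\lambda\},\qquad\{u>\lambda\}\subset W_\lambda\subset\{u\ge\lambda\}.
\]
It follows that $u(\cdot,0)=u^0$, and $u$ is finite by Lemma~\ref{lm:speed}. So $u$ is continuous and $v_n\to u$ locally uniformly. For every real $\lambda$, the set $\{u\le\lambda\}$ is the decreasing limit of $E_\mu$ as $\mu\downarrow\lambda$, and $\{u\ge\lambda\}$ is that of $W_\mu$ as $\mu\uparrow\lambda$. By Lemma~\ref{lm:closure}, $u$ is a level set solution, and it is confined in setting (B). This proves (i) and (ii).

If \eqref{nofat} fails, then $\lambda$ is the minimum or the maximum of $u$ on a member of a fixed countable basis of $Q$. There are only countably many such $\lambda$. At the other levels, Kuratowski convergence follows from the locally uniform convergence of $v_n$. This proves (iv).

\step{3}{Extremal solutions}
Now let $P$ and $u^0$ be arbitrary, and let $\underline u_n,\overline u_n$ be the confined solutions with data \eqref{trunc}. By Step~1, every level set solution with datum $u^0$ lies between them. The data have a common modulus of continuity. Theorem~\ref{th:comp} then gives a common spatial modulus for $\underline u_n,\overline u_n$ on each strip $\{t\le T\}$, and Lemma~\ref{lm:speed} gives one in time. So, along a subsequence, they converge locally uniformly to functions $\underline u,\overline u$ with datum $u^0$. We have $\{\overline u\le\lambda\}=\bigcap_{\mu>\lambda}\limsup\{\overline u_n\le\mu\}$, and similarly for the other level sets. By Lemma~\ref{lm:closure}, $\underline u$ and $\overline u$ are level set solutions. They are the least and the greatest.

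\step{4}{Stability}
In setting (A), Step~1 places $u_n$ between the confined solutions with data $u_n^0\wedge(n-|x|)$ and $u_n^0\vee(|x|-n)$, and these data also converge to $u^0$. So in both settings we may assume that $u_n$ is confined. Apply (ii), in setting (B), to each fixed triple $(P_n,F_n,u_n^0)$. We find $h_n<1/n$ and a function $G_n$ satisfying (G1) and (G2) for $F_n$ with $C=n$, such that $|v_n-u_n|\le1/n$ on $B_n\times[0,n]$. Since $F_n\to F$, the sequence $(h_n,G_n)$ is consistent with $F$. By (ii), $v_n\to u$, and so $u_n\to u$.
\end{proof}

\section{The maximum principle at infinity}

\subsection{Necessity}
We first show that the assumption on $P$ in setting (A) cannot be weakened.

\begin{theorem}\label{th:iff}
For a generalised perimeter $P$ the following are equivalent:
\begin{itemize}
\item[(a)] $P$ satisfies {\rm(MP)};
\item[(b)] the level set solution is unique for every admissible law and every uniformly continuous datum;
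\item[(c)] the level set solution of $V=f(x)-\kappa$ is unique whenever $f$ and the datum are bounded and Lipschitz.
\end{itemize}
\end{theorem}

\begin{proof}
By Theorem~\ref{th:main} we need only show that (c) implies (a). Let $X,Y,f,\eta$ violate (MP). Choose $\zeta\in Y-X$ with $\eta':=\eta-\Lip(f)|\zeta|>0$. Choose $\gamma\in C^1([0,\infty);[0,1])$ with $\gamma(0)=0$, $|\gamma'||\zeta|\le\eta'$ and $\gamma(T)=1$ for some $T$. Set
\[
F:=f(x)+\eta-\kappa,\qquad E(t):=X+\gamma(t)\zeta,\qquad W(t):=Y .
\]
At a local minimum $(z,t)$ of $\psi|_{W_A}$ with $t>0$ we have $\partial_t\psi=0$. The bound on $\kappa_{\hP}(Y)$ gives a contact point with $g(a)\ge f(z+a)+\eta$. So $Q\setminus W$ is a subflow.

Similarly, let $(A,g)$ be a bounded $\hP$-probe. At a local minimum of $\psi|_{E_A}$ with $t>0$ we have $\partial_t\psi=-\gamma'\zeta\cdot\nabla\psi\le\eta'|\nabla\psi|$. Since $\kappa_P(E(t))\le f+\eta-\eta'$, there is a contact point at which $\hat F=-(f(z+a)+\eta+g(a))\le-\eta'$. So $E$ is a superflow.

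Let $u^0:=\min\{1,\dist(\cdot,X)/\dist(X,Y)\}$, and let $\underline u_n,\overline u_n$ be the confined solutions with data \eqref{trunc}. Theorem~\ref{th:comp} gives $\underline u_n\le0$ on $E$ and $\overline u_n\ge1$ on $W$. As $E(T)$ meets $Y$, the least and the greatest solution with datum $u^0$ are different.
\end{proof}

The proof exhibits two approximations of one datum, both with compact level sets, whose evolutions have different limits. Thus, when (MP) fails, no other notion of solution can extend the confined flow continuously to all data.

\begin{remark}\label{rm:ex}
Let $P(E):=\min\{|E|,|E^c|\}$, so that $\hP=P$. Properties (P1)--(P3) are clear. In (P4) equality holds if both sets, or both complements, have finite measure. If $|E|$ and $|(E')^c|$ are finite, the left-hand side is at most $|E|+|(E')^c|$. So $P$ is a generalised perimeter.

Every bounded probe $(A,g)$ has $g\ge1$ on $\spt A$. Hence $\kappa_P(X)\le-1$ for every closed $X$, and (MP) fails with $f=-1$ and $\eta=2$. In fact all the functions $x_1+ct$ with $|c|\le1$ are level set solutions of $V=-\kappa$.
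\end{remark}

\subsection{Perimeters with decaying interactions}
For $E,E'\in\A$ of finite perimeter, let
\[
\mathcal I(E,E'):=P(E)+P(E')-P(E\cup E')-P(E\cap E')\ge0 .
\]
This measures the interaction between $E\setminus E'$ and $E'\setminus E$.

\begin{theorem}\label{th:decay}
Assume that for every $\e>0$ there is $\ell$ such that
\begin{equation}\label{decay}
\mathcal I(E,E')\le\e|E\setminus E'|\qquad\text{whenever }\dist(E\setminus E',E'\setminus E)\ge\ell .
\end{equation}
Then $P$ satisfies {\rm(MP)}.
\end{theorem}

\begin{proof}
We first note that, if $P(K)$ and $\hP(K)$ are finite,
\begin{equation}\label{cut}
E\setminus E'\subset K,\quad E'\setminus E\subset K^c\qquad\Longrightarrow\qquad\mathcal I(E,E')\le P(K)+\hP(K).
\end{equation}
To see this, put $E_-:=E\cap E'$ and $E_+:=E\cup E'$, so that $E=E_-\cup(E_+\cap K)$ and $E'=E_+\cap(E_-\cup K^c)$. Then add the inequalities (P4) for the four pairs
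\[
(E_-,\,E_+\cap K),\qquad(E_+,\,E_-\cup K^c),\qquad(K,\,E_+\cup K^c),\qquad(K^c,\,E_-\cap K).
\]

Suppose that (MP) fails. Translate $Y$ by $-\zeta$, with $\zeta$ as in the proof of Theorem~\ref{th:iff}. After adding a constant to $f$, changing $\eta>0$ and moving the origin, we have
\begin{equation}\label{overlap}
\kappa_P(X)\le f-4\eta,\qquad\kappa_{\hP}(Y)\le-f-4\eta,\qquad0\in X\cap Y .
\end{equation}

\step{1}{Nested uncovered regions}
Let $R$ be large. For $j=0,\dots,N+1$ set $\eta_j:=\eta\,(2-\frac j{N+1})$ and
\[
A_j:=M_{R-j}(f+\eta_j),\qquad A_j':=\hat M_{R-j}(-f+\eta_j),\qquad D_j:=(A_j\cup A_j')^c .
\]
Fix $\sigma\in(0,1)$ with $\sigma\Lip(f)\le\eta/(N+1)$, and let $|z|<\sigma$. Then $(A_0+z,f+3\eta)$ is a $P$-probe, so by \eqref{overlap} its support misses $Y$. Likewise $\spt A_0'+z$ misses $X$. Therefore
\begin{equation}\label{seed}
B_\sigma\subset D_0 .
\end{equation}
Next, $(A_{j+1}+z,f+\eta_j)$ is a probe contained in $B_{R-j}$, so $A_{j+1}+z\subset A_j$ by Lemma~\ref{lm:min}(i). Likewise $A_{j+1}'+z\subset A_j'$. By \eqref{fubini},
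\begin{equation}\label{thick}
\spt D_j+B_\sigma\subset D_{j+1}.
\end{equation}
This inclusion takes the place of a density estimate.

\step{2}{The bulk is controlled by a shell}
Let $\ell\in\mathbb N$ be given by \eqref{decay} with $\e=\eta$. We claim that, for $j\le N$ and integers $n\ge1$ with $n+\ell+2\le R-j$,
\begin{equation}\label{shell}
|D_j\cap B_n|\le C\,|D_{j+1}\cap(B_{n+\ell+1}\setminus B_{n-1})|,
\end{equation}
where $C$ does not depend on $n$ or $R$.

Put $M_-:=A_j\setminus A_j'$ and $M_+:=(A_j')^c$. These sets have finite perimeter, $M_-\subset M_+$, and $M_+\setminus M_-=D_j$. For $\Sigma\subset D_j\cap B_{R-j}$, (P4) and the minimality of $A_j$ and $A_j'$ give
\begin{equation}\label{two}
\begin{aligned}
P(M_-\cup\Sigma)-P(M_-)&\ge P(A_j\cup\Sigma)-P(A_j)\ge\int_\Sigma(f+\eta),\\
P(M_+\setminus\Sigma)-P(M_+)&\ge\int_\Sigma(-f+\eta).
\end{aligned}
\end{equation}
Fix a grid of cubes of diameter $\sigma/2$. Let $\mathcal N$ be the number of cubes that meet $D_j\cap(B_{n+\ell}\setminus B_n)$ in positive measure, and let $K$ be the union of the unit balls concentric with them. Set
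\[
\Sigma:=D_j\cap(B_n\cup K),\qquad\Sigma_1:=\Sigma\setminus K,\qquad\Sigma_2:=D_j\setminus\Sigma .
\]
Up to null sets, $\Sigma_1\subset B_n$ and $\Sigma_2\subset B_{n+\ell}^c$. The sets below are obtained from $M_\pm$, $B_n$, $B_n^c$, $K$, $K^c$ by unions and intersections, so they have finite perimeter. Adding the inequalities \eqref{two}, and then using \eqref{decay} and \eqref{cut}, we get
\begin{align*}
2\eta|\Sigma|&\le\mathcal I(M_-\cup\Sigma,\,M_-\cup\Sigma_2)\\
&=\mathcal I(M_-\cup\Sigma_1,\,M_-\cup\Sigma_2)+\mathcal I(M_-\cup\Sigma,\,M_-\cup\Sigma_1\cup\Sigma_2)\\
&\le\eta|\Sigma_1|+P(K)+\hP(K)\le\eta|\Sigma|+\mathcal N\big(P(B_1)+\hP(B_1)\big).
\end{align*}
By \eqref{thick}, the $\mathcal N$ cubes lie in $D_{j+1}\cap(B_{n+\ell+1}\setminus B_{n-1})$. This proves \eqref{shell}.

\step{3}{Iteration}
Let $m>\ell$ be an integer. Summing \eqref{shell} over $m\le n<2m$ gives
\[
|D_j\cap B_m|\le\frac{C(\ell+2)}m\,|D_{j+1}\cap B_{3m}|\qquad\text{if }3m\le R-j .
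\]
Take $R=3^{N+1}m+N+1$, and apply this for $j=0,\dots,N$ with $3^jm$ in place of $m$. By \eqref{seed},
\[
|B_\sigma|\le\Big(\frac{C(\ell+2)}m\Big)^{N+1}|B_{3^{N+1}m}|=O(1/m),
\]
which is false for large $m$.
\end{proof}

\section{The Minkowski and the fractional flows}\label{sec:mink}

\subsection{Well-posedness for arbitrary data}
For a convex body $K$, let $\Per_r^K$ be defined like $\Per_r$, with $w+rK$ in place of $B_r(w)$.

\begin{theorem}
Let $P$ be $\Per_r$, $\Per_r^K$, $\mathcal P_s$, the anisotropic perimeter of any norm, or a finite sum of these. Then $P$ satisfies {\rm(MP)}. Hence conclusions {\rm(i)--(iv)} of Theorem~\ref{th:main} hold for every admissible law and every uniformly continuous datum.

If $P$ is $\Per_r$ or $\mathcal P_s$, $F=-\kappa$, and each set $\{u^0\le\lambda\}$ is bounded or co-bounded, then $u$ is the level set flow of \cite{CMR}.
\end{theorem}

\begin{proof}
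These are generalised perimeters; see \cite{CMP15,CMR,ACM}. Suppose that $\dist(E\setminus E',E'\setminus E)\ge\ell$. On any set of diameter less than $\ell$, one of $E,E'$ contains the other, so the pair $\{E\cup E',E\cap E'\}$ coincides there with $\{E,E'\}$. Hence $\mathcal I(E,E')=0$ for local perimeters, and for $\Per_r^K$ if $\ell>r\operatorname{diam}K$. For $\mathcal P_s$,
\[
\mathcal I(E,E')=2c_s\int_{E\setminus E'}\int_{E'\setminus E}\frac{dx\,dy}{|x-y|^{N+s}}\le C\ell^{-s}|E\setminus E'| .
\]
Condition \eqref{decay} is preserved by sums, so Theorem~\ref{th:decay} applies.

In the last assertion $u^0$ has a limit at infinity. The flow of \cite{CMR} is the limit of the level set scheme whose step is $T'E=\{\phi_E\le0\}$. By \cite[Theorem~3.2]{CMR} and its fractional counterpart, $\phi_E$ is $1$-Lipschitz, the map $d_E\mapsto\phi_E$ is the restriction of a monotone map commuting with constants, and $T'E=M(-d_E/h)$ up to a null set. Our step is $TE=\spt T'E$, so $\{\phi_E<0\}\subset TE\subset T'E$.

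If $E'+B_\Delta\subset E$, then $d_E\le d_{E'}-\Delta$. Hence $\phi_E\le\phi_{E'}-\Delta$ and $T'E'+B_\Delta\subset TE$. By induction, for $\lambda<\mu$,
\[
(T')^j\{u^0\le\lambda\}\subset T^j\{u^0\le\mu\}\subset(T')^j\{u^0\le\mu\}.
\]
So the two schemes define the same function \eqref{wn}, and they have the same limit.
\end{proof}

When $K$ is the Wulff shape of a norm, $\Per_r^K$ $\Gamma$-converges to the corresponding anisotropic perimeter as $r\to0$; see \cite{CLL}. Theorem~\ref{th:main}(iii) then gives the convergence of the level set flows, for every admissible law and datum. For linear laws with a compatible mobility, this limit was first studied in \cite{ACM}.

\subsection{The pointwise law}
We finally relate the weak Minkowski flow to formula \eqref{Kr}. The dual statement holds for superflows.

\begin{proposition}
Let $U$ be a subflow for $\Per_r$. Let $\varphi\in C^2(\R^{N+1})$ with $Q\cap\{\varphi<0\}\subset U$, and let $t_0>0$. Assume that $A:=\{\varphi(\cdot,t_0)\le0\}$ is compact, that $0$ is a regular value of $\varphi(\cdot,t_0)$, and that $x_0\in\partial A\setminus U(t_0)$. Then, at $(x_0,t_0)$,
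\[
-\frac{\partial_t\varphi}{|\nabla\varphi|}\ge F\big(x_0,t_0,\nu,\mathcal K_r(x_0,A)\big).
\]
\end{proposition}

\begin{proof}
The conditions $r^+<r$ and $r^->r$ are open with respect to the point and to $C^2$ perturbations of the set. The first means that $\dist(x+r\nu,\partial A)<r$. The second means that an interior ball of radius larger than $r$ touches $\partial A$ only at $x$, with nondegenerate contact. Note also that each determinant in \eqref{Kr} is nonnegative when it is counted.

\step{1}{Smooth sets are probes}
We show that $(A,g)$ is a probe for some $g$ with $g(x_0)=\mathcal K_r(x_0,A)$. Let $d:=d_A$, which is $C^2$ on $\{|d|\le\e\}$ for some $\e\in(0,r)$. Let $B:=B_\sigma(x_0)$ with $\sigma$ small. For $D\subset A$ we have $2r(\Per_r(A)-\Per_r(A\setminus D))=|\Omega^+|-|\Omega^-|$, where
\begin{align*}
\Omega^+&:=\{w:\ d(w)<r,\ |(B_r(w)\cap A)\setminus D|=0\},\\
\Omega^-&:=\{w:\ B_r(w)\subset A,\ |B_r(w)\cap D|>0\}.
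\end{align*}
If $r^-(x_0)>r$, the map $x\mapsto x-r\nabla d(x)$ is injective on $A\cap B$ and sends the density points of $D\cap B$ into $\Omega^-$. In that case $|\Omega^-|\ge\int_{D\cap B}\det(I-r\nabla^2d)$.

By compactness, $|B_r(w)\cap A|\ge c>0$ whenever $d(w)\le r-\e$, and we may assume that $|B|\le c/2$. If $\Omega^+$ contains such a $w$, then $|D\setminus B|\ge c/2$. So this part of $\Omega^+$ has measure at most $C|D\setminus B|$.

Every other $w\in\Omega^+$ equals $x+r\nabla d(x)$ for some $x$ with $d(x)=d(w)-r\in(-\e,0)$. At this $x$ the set $D$ has lower density at least $\frac12$, so almost every such $x$ belongs to $D$. If $r^+(x_0)<r$ and $\sigma$ is small, no such $x$ lies in $B$. By the area formula,
\[
|\Omega^+|-|\Omega^-|\le C|D\setminus B|+\int_{D\cap B}\Big(\chi_{\{r^+(x_0)\ge r\}}|\det(I+r\nabla^2d)|-\chi_{\{r^-(x_0)>r\}}\det(I-r\nabla^2d)\Big).
\]
The right-hand side is the integral over $D$ of a bounded function that is continuous near $x_0$, where its value is $2r\mathcal K_r(x_0,A)$. We let $2rg$ be a continuous majorant with the same value at $x_0$.

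\step{2}{Testing}
For small $\eta>0$ let $A_\eta:=\{\varphi(\cdot,t_0)+\eta|\cdot-x_0|^2\le0\}$. By Taylor's formula and Young's inequality, for $x\in A_\eta$ and $(z,t)$ near $(0,t_0)$,
\[
\varphi(x+z,t)\le\psi(z,t):=\nabla\varphi(x_0,t_0)\cdot z+\partial_t\varphi(x_0,t_0)(t-t_0)+C_\eta\big(|z|^2+(t-t_0)^2\big).
\]
Thus $\psi$ has a local minimum on $(Q\setminus U)_{A_\eta}$ at $(0,t_0)$, and $x_0$ is the only contact point. Step~1 and \eqref{test} give the desired inequality with $A_\eta$ in place of $A$. By the opening remarks, $\limsup_{\eta\to0}\mathcal K_r(x_0,A_\eta)\le\mathcal K_r(x_0,A)$, and we conclude by (F1) and (F2).
\end{proof}

\end{document}
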